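\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{parskip}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exa}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\md}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ddbar}{\sqrt{-1}\partial\bar\partial}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title[A Short Proof of the $C^2$ Estimate]{A Short Proof of the $C^2$ Estimate for the Dirichlet Problem on Hermitian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Feng, Ge and Zheng. For concave fully nonlinear elliptic equations with a linear gradient term on a compact Hermitian manifold with boundary, an admissible subsolution and a gradient bound imply a $C^2$ bound. We need no structure condition on the gradient term. The main step is to differentiate the equation along a holomorphic vector field adapted to the auxiliary function. This cancels the main negative third order term, which earlier proofs absorb by a case analysis.
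\end{abstract}
\maketitle

\section{Introduction}\label{secintro}

Let $(M,J,g)$ be a compact connected Hermitian manifold of complex dimension $m$ whose boundary is smooth and nonempty, and write $\omega=\sqrt{-1}g_{i\bar j}\,\md z_i\wedge\md\bar z_j$. Let $\chi$ be a smooth real $(1,1)$ form, and let $W$ be any smooth linear bundle map from $T^*M$ to the bundle of real $(1,1)$ forms. To a real function $u$ we attach the form
\[
\vartheta_u:=\chi+\ddbar u+W(\md u)
\]
and the $m$-tuple $\lambda(\vartheta_u)$ of its eigenvalues relative to $\omega$. The subject of this paper is the Dirichlet problem
\begin{align}
\label{eq}F(\vartheta_u):=f(\lambda(\vartheta_u))&=h\quad\text{on }M,\\
\label{bv}u&=\varphi\quad\text{on }\partial M,
\end{align}
where $h$ and $\varphi$ are smooth.

The function $f$ is smooth and symmetric on an open convex symmetric cone $\Gamma\subsetneq\mathbb{R}^m$ which has its vertex at the origin and contains the positive orthant. We make the usual assumptions:
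\begin{enumerate}
\item\label{as1} $f$ is concave, and each $f_i:=\partial f/\partial\lambda_i$ is positive;
\item\label{as2} $\sup_{\lambda'\in\partial\Gamma}\limsup_{\lambda\to\lambda'}f(\lambda)<\inf_Mh$;
\item\label{as3} $\lim_{t\to+\infty}f(t\lambda)>\sigma$ whenever $\lambda\in\Gamma$ and $\sigma<\sup_\Gamma f$.
\end{enumerate}

\begin{defn}
We call $v\in C^2(M,\mathbb{R})$ \emph{admissible} when $\lambda(\vartheta_v)\in\Gamma$ at every point. It is an \emph{admissible subsolution} when, in addition, $F(\vartheta_v)\geq h$ on $M$ and $v=\varphi$ on $\partial M$.
\end{defn}

\begin{thm}\label{mainthm}
Suppose that Assumptions \eqref{as1}, \eqref{as2} and \eqref{as3} hold and that \eqref{eq}--\eqref{bv} has an admissible subsolution $\underline u\in C^4(M,\mathbb{R})$. Then every admissible solution $u\in C^4(M,\mathbb{R})$ satisfies
\[
\|u\|_{C^2(M,\mathbb{R})}\leq C,
\]
where $C$ depends only on $(M,J,g)$, $\chi$, $W$, $f$, $h$, $\varphi$, $\underline u$ and an upper bound for $\sup_M|\partial u|_g$.
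\end{thm}

Constants with this dependence are called \emph{uniform}. The letter $C$ and the symbol $O(\cdot)$ refer to uniform constants.

\begin{exa}
The theorem applies to $f=\log\sigma_k$ and $f=(\sigma_k/\sigma_\ell)^{1/(k-\ell)}$, $\ell<k$, on the cone $\{\sigma_1>0,\dots,\sigma_k>0\}$, where the $\sigma_j$ are the elementary symmetric polynomials. For $m\geq2$ it also applies to the same functions of $\mu_i=\frac{1}{m-1}\sum_{j\neq i}\lambda_j$. The latter class contains the equation by which Sz\'ekelyhidi, Tosatti \& Weinkove \cite{STW} proved the Gauduchon conjecture.
\end{exa}

Theorem \ref{mainthm} is due to Feng, Ge \& Zheng \cite[Theorem 1.1]{FGZ}, for two kinds of gradient terms. The first has the structure found in \cite{STW}. The second is $W_{i\bar j}=a_iu_{\bar j}+\overline{a_j}u_i$, studied by Yuan \cite{Y18,Y20} and by Tosatti \& Weinkove \cite{TW}. The boundary estimate in \cite{FGZ} holds for every $W$. It builds on Caffarelli, Kohn, Nirenberg \& Spruck \cite{CKNS}, Trudinger \cite{Tr} and Guan \cite{Guan}; see Collins \& Picard \cite{CP} and Yuan \cite{Y20,Y22} for quantitative boundary estimates. The interior estimate in \cite{FGZ} bounds $\ddbar u$ by reduction to the calculation in \cite{STW}, which extends those of Hou, Ma \& Wu \cite{HMW} and Sz\'ekelyhidi \cite{Sz}. Guan \& Nie \cite{GN} treat further gradient terms by a related method.

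On closed almost Hermitian manifolds, Huang \& Zhang \cite{HZ} bound the real Hessian for arbitrary $W$, following Chu, Tosatti \& Weinkove \cite{CTW}, Chu \& McCleerey \cite{CM} and Chu, Huang \& Zhang \cite{CHZ}. In view of their work, our contribution is the proof rather than the generality of $W$. The recent second order estimates of Guo \& Song \cite{GS} and Huang, Zhang \& Zhang \cite{HZZ} concern closed manifolds and narrower classes of operators.

The interior estimates in \cite{FGZ,STW,HZ} apply the maximum principle to the logarithm of a largest eigenvalue plus a weight. The logarithm produces a negative term, quadratic in the third derivatives of $u$. Most of the work lies in absorbing it, case by case, by means of the formulas for the second derivatives of $F$ and of the eigenvalue. We instead extend the maximizing direction of the real Hessian to a holomorphic vector field $V$ that satisfies the Killing equation at the maximum point. This condition leaves a skew-Hermitian matrix free. We choose that matrix so that $\log|V|^2$ has the same differential as the weight, up to harmless errors, and the troublesome term cancels. Only the sign of the second derivative of $F$ is then needed. We use no derivatives of eigenvalues, no commutation formulas, no case analysis and no Evans--Krylov theory.

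Differentiation along infinitesimal rotations is a known device in flat domains. It appears in Caffarelli, Nirenberg \& Spruck \cite{CNS}, in Ivochkina, Trudinger \& Wang \cite{ITW} and, for real Hessian bounds in $\mathbb{C}^m$, in Gao, Ma, Yu \& Zhang \cite{GMYZ}. Adapting the rotation to a weight is in the spirit of Krylov's quasiderivatives \cite{Kr}. We have not seen the particular choice \eqref{defV} elsewhere.

At the boundary we keep the scheme of \cite{CKNS,Tr,Guan} and shorten it in three places. We make the subsolution strict, by a standard perturbation (cf.\ \cite{JTY}); then $u-\underline u$ is a global barrier, and the subsolution lemmas of \cite{Guan,Sz} are not needed. We replace Guan's inequalities for $\sum f_i|\lambda_i|$ by the observation that a Hermitian matrix is determined by its trace and its first $m-1$ columns. Finally, we run Trudinger's argument with the distance function of one convex set, so that bounded and unbounded $f$ are treated together.

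The only results we quote are the basic properties of $F$ listed in Section \ref{seclin} and the solvability of the linear Dirichlet problem. We do not track how $C$ grows with the gradient bound. In particular, we do not reprove the quadratic growth obtained for the interior estimates in \cite{FGZ,HZ}, which is not part of Theorem \ref{mainthm}.

Section \ref{secprelim} fixes notation and makes the subsolution strict. Section \ref{secfirst} estimates the linearized operator on first derivatives of $u$. Section \ref{secbd} bounds the Hessian on $\partial M$, and Section \ref{secint} extends the bound to $M$, which proves Theorem \ref{mainthm}.

\section{Preliminaries}\label{secprelim}

We fix a finite atlas of holomorphic charts, smooth up to the boundary, in which the background data have bounded derivatives. Coordinates $z_k=x_{2k-1}+\sqrt{-1}x_{2k}$ are \emph{adapted} to a point $p$ if they come from one of these charts by a complex affine change, are centered at $p$, and satisfy $g_{i\bar j}(p)=\delta_{ij}$. The subscripts $i$, $\bar j$, $x_\alpha$ on a function denote ordinary partial derivatives, and repeated indices are summed. We write $\nabla^2u$ for the Hessian with respect to the Levi-Civita connection.

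\subsection{The Linearized Operator}\label{seclin}
Let $\cG$ be the set of Hermitian $m\times m$ matrices $H$ with $\lambda(H)\in\Gamma$, and put $F(H)=f(\lambda(H))$. The following facts are standard (see \cite{CNS,Sp}). The set $\cG$ is an open convex cone on which $\tr H>0$. The function $F$ is smooth and concave on $\cG$, and $\partial F/\partial H_{i\bar j}=f_i\delta_{ij}$ at diagonal matrices. In particular, adding a positive definite matrix preserves $\cG$ and increases $F$.

Let $u$ be the solution, let $\vartheta=\vartheta_u$, and let $F^{i\bar j}=\partial F/\partial\vartheta_{i\bar j}$, a positive definite tensor. Put
\[
Lv:=F^{i\bar j}\big(v_{i\bar j}+W_{i\bar j}(\md v)\big),\qquad
\cF:=1+\sum_if_i,\qquad
E^i_k:=F^{i\bar j}\vartheta_{k\bar j}.
\]
For a $(1,0)$ form $\beta$ we set $\|\beta\|^2:=F^{i\bar j}\beta_i\overline{\beta_j}$. We shall often use
\[
\|\beta\|\leq\sqrt{\cF}\,|\beta|_g,\qquad |F^{i\bar j}\beta_i\overline{\gamma_j}|\leq\|\beta\|\,\|\gamma\|.
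\]
The endomorphism $E$ is Hermitian, with eigenvalues $f_i\lambda_i$. By Assumption \eqref{as3}, the concave function $t\mapsto f(t\lambda)$ is bounded below as $t\to+\infty$, so it is nondecreasing. Hence $\tr E\geq0$.

If $G$ and $\Theta$ are the matrices of $\omega$ and $\vartheta$ in a chart, then \eqref{eq} reads
\begin{equation}\label{eqmatrix}
F(G^{-1/2}\Theta G^{-1/2})=h.
\end{equation}
When we differentiate this at a point where $G=I$, derivatives of $G$ enter through expressions
\begin{equation}\label{metricterm}
\tfrac12F^{i\bar j}(H\Theta+\Theta H)_{i\bar j}=H_{i\bar k}E^i_k=O(|H|\,|E|),\qquad H=H^*.
\end{equation}

\subsection{Strict Subsolutions}
\begin{lem}\label{lemstrict}
There is a smooth admissible function $v$, independent of $u$, such that $F(\vartheta_v)>h$ on $M$ and $v=\varphi$ on $\partial M$.
\end{lem}
\begin{proof}
The linearization $L_0$ of \eqref{eq} at $\underline u$ is uniformly elliptic, with $C^2$ coefficients and no zeroth order term. Since $M$ is connected and $\partial M\neq\emptyset$, linear theory (see \cite[Chapter 6]{GT}) gives $\zeta\in C^2(M)$ with $L_0\zeta=1$ and $\zeta|_{\partial M}=0$. For small $t>0$ the function $\underline u+t\zeta$ is admissible, and
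\[
F(\vartheta_{\underline u+t\zeta})\geq h+t-Ct^2>h.
\]
Both properties are open in $C^2(M)$. Approximate $\underline u+t\zeta$ in $C^2(M)$ by smooth functions $v_k$. The errors $\varphi-v_k|_{\partial M}$ are smooth and tend to zero in $C^2(\partial M)$. Extend them to $M$ by a fixed collar and cutoff, add them to $v_k$, and take $k$ large.
\end{proof}

Since $W$ is linear, replacing $\chi$ by $\vartheta_v$ and $u$ by $u-v$ leaves $\vartheta$ unchanged. \emph{From now on we therefore assume that}
\[
u=0\ \text{ on }\partial M,\qquad \lambda(\chi-\delta\omega)\in\Gamma\ \text{ and }\ F(\chi-\delta\omega)\geq h+\delta\ \text{ on }M,
\]
with a uniform $\delta>0$. Concavity gives
$h+\delta\leq h+F^{i\bar j}(\chi_{i\bar j}-\delta g_{i\bar j}-\vartheta_{i\bar j})$, that is,
\begin{equation}\label{barrier}
Lu\leq-\delta\cF.
\end{equation}
The minimum principle, the gradient bound and the identity $\tr E=Lu+F^{i\bar j}\chi_{i\bar j}$ now show that
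\begin{equation}\label{basic}
0\leq u\leq C,\qquad 0\leq\tr E\leq C\cF.
\end{equation}

\section{A Preliminary Estimate}\label{secfirst}

The following estimate serves both at the boundary and in the interior.

\begin{thm}\label{thmfirst}
Fix smooth real vector fields $X_1,\dots,X_n$ on $M$ whose span has dimension at least $2m-1$ at every point, and put
\[
P:=\sum_a(X_au)^2,\qquad S:=\sum_a\|\partial(X_au)\|^2,\qquad R:=\cF+\sqrt{\cF S}.
\]
Then, for every smooth local real vector field $X$,
\[
|E|\leq CR,\qquad |L(Xu)|\leq C\|X\|_{C^2}R,\qquad LP\geq S-C\cF.
\]
\end{thm}
\begin{proof}
We work at a point $p$ in adapted coordinates, and first show that $|E|\leq CR$ and
\begin{equation}\label{columns}
F^{i\bar j}u_{x_\alpha\bar j}=O(R)\qquad(1\leq i\leq m,\ 1\leq\alpha\leq2m).
\end{equation}
The Cauchy--Schwarz inequality gives
\[
X_a^\alpha F^{i\bar j}u_{x_\alpha\bar j}=F^{i\bar j}(X_au)_{\bar j}+O(\cF)=O(R).
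\]
By compactness of $M$, some $2m-1$ of the vectors $X_a(p)$ have Gram determinant at least $1/C$. After a unitary change of coordinates, they span the same space as $\partial_{x_1},\dots,\partial_{x_{2m-1}}$. This proves \eqref{columns} for $\alpha<2m$. Since
\begin{equation}\label{Eentries}
E^i_k=F^{i\bar j}u_{k\bar j}+O(\cF),\qquad 2u_{k\bar j}=u_{x_{2k-1}\bar j}-\sqrt{-1}\,u_{x_{2k}\bar j},
\end{equation}
we get $E^i_k=O(R)$ for $k<m$. Hermitian symmetry extends this to $E^i_m$ for $i<m$, and the trace bound in \eqref{basic} extends it to $E^m_m$. Thus $|E|\leq CR$. Now \eqref{Eentries} with $k=m$ gives \eqref{columns} for $\alpha=2m$.

Differentiating \eqref{eqmatrix} once and using \eqref{metricterm}, we find $Lu_{x_\alpha}=O(\cF+|E|)=O(R)$. Hence, by \eqref{columns},
\[
L(Xu)=X^\alpha Lu_{x_\alpha}+u_{x_\alpha}LX^\alpha+2\Re\big((X^\alpha)_iF^{i\bar j}u_{x_\alpha\bar j}\big)=O(\|X\|_{C^2}R).
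\]
Finally, $LP=2S+2\sum_a(X_au)L(X_au)\geq2S-CR\geq S-C\cF$.
\end{proof}

\section{Second Order Estimate on the Boundary}\label{secbd}

\begin{thm}\label{thmbd}
Under the hypotheses of Theorem \ref{mainthm}, $\sup_{\partial M}|\nabla^2u|_g\leq C$.
\end{thm}

In this section the fields $X_a$ of Theorem \ref{thmfirst} are chosen tangent to $\partial M$. To obtain them, cover $M$ by finitely many real charts that flatten the boundary, omit the transversal coordinate field in each boundary chart, and cut off the remaining coordinate fields. Then $P$ and $\md P$ vanish at every point of $\partial M$. Let $\nu$ be a smooth extension of the inner unit normal, and write $u_\nu=\nu u$. By \eqref{basic}, $0\leq u_\nu\leq C$ on $\partial M$.

\begin{lem}\label{lemtouch}
Let $X$ be a smooth real vector field and $w$ a smooth function on $M$, both uniformly bounded in $C^2$. If $Xu\leq w$ on $\partial M$, with equality at $p\in\partial M$, then $\nabla^2u(X,\nu)\leq C$ at $p$.
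\end{lem}
\begin{proof}
Let $v=Xu-w+P-Au$. By Theorem \ref{thmfirst} and \eqref{barrier},
\[
Lv\geq S-C\big(\cF+\sqrt{\cF S}\big)+A\delta\cF>0
\]
for a large uniform $A$. On $\partial M$ we have $v\leq0=v(p)$. So $v$ attains its maximum over $M$ at $p$, and $\nu v(p)\leq0$. This gives $\nu(Xu)(p)\leq C$.
\end{proof}

The second lemma concerns matrices only. For a Hermitian $m\times m$ matrix $H$, let $H'$ be its upper left $(m-1)\times(m-1)$ block. The set
\[
\cK:=\{(H',s):\ H\in\cG,\ s<F(H)\}
\]
is open and convex, being a projection of an open convex set. Let $\varrho$ be the minimum of $1$ and the Euclidean distance to the complement of $\cK$. This function is continuous, is positive exactly on $\cK$, and is invariant under unitary conjugation of $H'$.

\begin{lem}\label{lemmatrix}
Let $\mathcal{H}\subset\cG$ be a set on which $\inf_Mh\leq F\leq\sup_Mh$ and on which all entries other than $H_{m\bar m}$ are bounded. Then $\mathcal{H}$ is bounded if and only if
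\[
\inf_{H\in\mathcal{H}}\varrho(H',F(H))>0.
\]
\end{lem}
\begin{proof}
As $F$ is strictly increasing in $H_{m\bar m}$, the function $\varrho(H',F(H))$ is positive on $\cG$. If $\mathcal{H}$ is bounded, its closure is a compact subset of $\cG$ by Assumption \eqref{as2}, so the infimum is positive.

Conversely, suppose that the infimum is positive and $\mathcal{H}$ is unbounded. Since traces are positive, there are $H_k\in\mathcal{H}$ such that $(H_k)_{m\bar m}\to+\infty$ and $(H_k',F(H_k))$ converges. The limit lies in $\cK$, so it equals $(H',s)$ with $H\in\cG$ and $s<F(H)$. Choose $\tau>0$ with $H-\tau I\in\cG$ and $F(H-\tau I)>s$. In the matrix $H_k-(H-\tau I)$, the upper left block tends to $\tau I$, the last diagonal entry tends to $+\infty$, and the other entries are bounded. This matrix is therefore positive definite for large $k$. Then $F(H_k)>F(H-\tau I)>s$, which contradicts $F(H_k)\to s$.
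\end{proof}

\begin{proof}[Proof of Theorem \ref{thmbd}]
Let $r$ be the distance to $\partial M$, which is smooth near $\partial M$. For $p\in\partial M$, the function $u-u_\nu(p)r$ vanishes on $\partial M$ and has a critical point at $p$, so its Hessian vanishes on $T_p\partial M$. This bounds the tangential second derivatives of $u$. Lemma \ref{lemtouch} with $X=\pm X_a$ and $w=0$ bounds the mixed ones.

It remains to bound $\nabla^2u(\nu,\nu)$. Cover $\partial M$ by finitely many local unitary frames $e_1,\dots,e_m$ with $e_m=(\nu-\sqrt{-1}J\nu)/\sqrt2$, and identify $(1,1)$ forms with their matrices in these frames. All entries of $\vartheta$ are now bounded except
\[
\vartheta_{m\bar m}=\tfrac12\nabla^2u(\nu,\nu)+O(1),
\]
which is bounded below because $\tr\vartheta>0$. The observation on $u-u_\nu(p)r$ also gives
\begin{equation}\label{block}
\vartheta'=\chi'+u_\nu\big(\ddbar r+W(\md r)\big)'\quad\text{on }\partial M.
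\end{equation}
The functions $\varrho(\vartheta',h)$ and $\varrho(\chi',h)$ on $\partial M$ are positive, continuous and independent of the frame. Let $2c$ be the minimum of the second; it is a uniform constant. Let the first attain its minimum $\varrho_0$ at $p$. By Lemma \ref{lemmatrix} it suffices to prove $\varrho_0\geq1/C$, so we may assume $\varrho_0\leq c<1$.

Put $y=(\vartheta',h)(p)$. Take a supporting hyperplane of $\cK$ at a point of $\partial\cK$ nearest to $y$, and let $\ell$ be the signed distance to this hyperplane, positive on $\cK$. Then $\ell\geq\varrho$ on $\cK$ and $\ell(y)=\varrho_0$. Since $y$ is uniformly bounded, so are the coefficients of the affine function $\ell$. By \eqref{block}, on a neighborhood of $p$ in $\partial M$ of uniform size,
\[
\varrho_0\leq\ell(\vartheta',h)=a-bu_\nu,\qquad a:=\ell(\chi',h)\geq2c,
\]
where $a$ and $b$ are smooth and uniformly bounded in $C^2$. Thus $bu_\nu\leq a-\varrho_0$, with equality at $p$. In particular $bu_\nu\geq c$ at $p$, and so $b(p)\geq1/C$.

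Take a cutoff function $\eta\geq0$ supported in this neighborhood with $\eta(p)=1$, and extend $\eta b$ and $\eta(a-\varrho_0)$ to $M$ with uniform $C^2$ bounds. Lemma \ref{lemtouch} with $X=\eta b\nu$ and $w=\eta(a-\varrho_0)$ gives $\nabla^2u(\nu,\nu)\leq C$ at $p$. Hence $\vartheta(p)$ is uniformly bounded, and Lemma \ref{lemmatrix} yields $\varrho_0\geq1/C$.
\end{proof}

\section{Second Order Interior Estimate}\label{secint}

\begin{thm}\label{thmint}
Under the hypotheses of Theorem \ref{mainthm},
\[
\sup_M|\nabla^2u|_g\leq C\Big(1+\sup_{\partial M}|\nabla^2u|_g\Big).
\]
\end{thm}
\begin{proof}
This time we choose the fields $X_a$ of Theorem \ref{thmfirst} so that they span $TM$ everywhere. Fix a uniform $\varepsilon\in(0,1]$ with $16\varepsilon P\leq1$. Since $\|\partial P\|^2\leq4PS$, we have
\begin{equation}\label{gradP}
2\varepsilon^2\|\partial P\|^2\leq\tfrac{\varepsilon}{2}S.
\end{equation}
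As in \cite{STW,CTW}, our weight contains an exponential of $u$:
\[
\psi:=e^{A(\sup_Mu-u)}\geq1,\qquad \Psi:=\psi+\varepsilon P.
\]
The constant $A$ will be fixed at the end. Until then, $C$ and $O(\cdot)$ are independent of $A$, while $C_A$ may depend on it. By \eqref{barrier} and the inequality of arithmetic and geometric means,
\[
L\psi\geq\delta A\psi\cF+A^2\psi\|\partial u\|^2\geq\tfrac12\delta A\cF+\sqrt{2\delta A\cF}\,\|\partial\psi\|.
\]
Together with Theorem \ref{thmfirst}, this gives
\begin{equation}\label{lower}
L\Psi\geq\varepsilon S+\big(\tfrac12\delta A-C\big)\cF+\sqrt{2\delta A\cF}\,\|\partial\psi\|.
\end{equation}

On nonzero real tangent vectors consider
\[
Q(\xi):=e^{\Psi}\,\nabla^2u(\xi,\xi)/|\xi|_g^2.
\]
Since $\tr_\omega\vartheta>0$, the trace of $\nabla^2u$ is at least $-C$. So an upper bound for the largest eigenvalue of $\nabla^2u$ bounds $|\nabla^2u|_g$. As $|\Psi|\leq C_A$, it suffices to bound the maximum of $Q$ when it is attained at a vector $\xi$ over an interior point $p$.

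Rescale $\xi$ and choose coordinates adapted to $p$ with $\xi=\partial_{x_1}$. Put $\Lambda:=\nabla^2u(\xi,\xi)$; we may assume $\Lambda\geq1$. The vector $\xi$ is an eigenvector of $\nabla^2u$ for the largest eigenvalue. Hence, at $p$,
\begin{equation}\label{eigen}
u_{x_\alpha x_\beta}=O(\Lambda),\qquad \partial u_{x_1}=\tfrac12\Lambda\,\md z_1+O(1).
\end{equation}
All estimates below are made at $p$. We write $\cR$ for any quantity of the form
\[
\cR=C\big(\cF+\sqrt{\cF}\,\|\partial\psi\|\big)+\frac{C_A}{\Lambda}(\cF+S),
\]
with constants that may change from one occurrence to the next. Our aim is to prove
\begin{equation}\label{upper}
L\Psi\leq\tfrac{\varepsilon}{2}S+\cR.
\end{equation}

\textbf{Step 1: the vector field.}
Define a constant matrix $B=(B_{ik})$ and an affine holomorphic map $V=(V^1,\dots,V^m)$ by
\begin{equation}\label{defV}
B_{ik}:=\Big(-\tfrac12\partial_{x_1}g_{i\bar k}+\psi_i\delta_{1k}-\delta_{1i}\psi_{\bar k}\Big)(p),\qquad
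V^k(z):=\delta_{1k}+z_iB_{ik}.
\end{equation}
Through $\mathbb{C}^m=\mathbb{R}^{2m}$ we regard $V$ as a real vector field, with $V(0)=\xi$. We have $|B|\leq C_A$. The terms of $B$ involving $\psi$ form a skew-Hermitian matrix, so
\begin{equation}\label{killing}
B+B^*+\partial_{x_1}G=0.
\end{equation}
Moreover,
\[
\partial V^k=\delta_{1k}\,\partial\psi+\beta^k,\qquad\text{where}\quad\beta^k=-\psi_{\bar k}\,\md z_1+O(1).
\]
Write $\xi=\sum_ac_aX_a(p)$ with bounded constants $c_a$. Then \eqref{eigen} gives $\frac12\Lambda\,\md z_1=\sum_ac_a\partial(X_au)+O(1)$, and so $\Lambda^2\|\md z_1\|^2\leq C(\cF+S)$. Consequently
\begin{equation}\label{small}
\|\beta^k\|^2\leq\cR,\qquad \sqrt{\cF}\,\|\partial V^k\|\leq\cR\qquad(1\leq k\leq m).
\end{equation}

\textbf{Step 2: differentiating the equation along $V$.}
Let $q:=\nabla^2u(V,V)$, a $C^2$ function near $p$. We claim that
\begin{equation}\label{twice}
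F^{i\bar j}\big(q_{i\bar j}+W_{i\bar j}(\md u_{x_1x_1})\big)\geq-\Lambda\cR.
\end{equation}
Consider the holomorphic maps $\Phi_t(z)=z+tV(z)$ for small real $t$. If a $(1,1)$ form has matrix $Z(z)$, then the matrix at $0$ of its pullback by $\Phi_t$ is
\[
Z_t=(I+tB)\,Z(t\xi)\,(I+tB)^*.
\]
Dots will denote $t$-derivatives at $t=0$. We have $G_0=I$, $|\ddot G|\leq C_A$ and, by \eqref{killing}, $\dot G=0$. Pulling back both $\omega$ and $\vartheta$ preserves their relative eigenvalues, so
\[
F(G_t^{-1/2}\Theta_tG_t^{-1/2})=h(t\xi).
\]
Differentiate twice and use the concavity of $F$:
\[
h_{x_1x_1}\leq F^{i\bar j}\big(\ddot\Theta-\tfrac12\ddot G\Theta-\tfrac12\Theta\ddot G\big)_{i\bar j}.
\]
By \eqref{metricterm} and the bound $|E|\leq C(\cF+S)$ from Theorem \ref{thmfirst}, it follows that
\begin{equation}\label{ddotTheta}
F^{i\bar j}\ddot\Theta_{i\bar j}\geq-C_A(\cF+S)\geq-\Lambda\cR.
\end{equation}

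We now compute $\ddot\Theta$. The second $t$-derivative of $u\circ\Phi_t$ at $t=0$ is the coordinate Hessian of $u$ evaluated on $(V,V)$. It equals $q+Yu$, where the vector field $Y$ is obtained by contracting the Christoffel symbols twice with $V$. Since $\Phi_t^*$ commutes with $\partial\bar\partial$,
\[
\ddot\Theta_{i\bar j}=q_{i\bar j}+(Yu)_{i\bar j}+\ddot Z_{i\bar j},
\]
where $Z$ is now the matrix of $\chi+W(\md u)$.

We have $|Y(p)|\leq C$ and $\|Y\|_{C^2}\leq C_A$, so $|\md(Yu)|\leq C\Lambda+C_A$. Theorem \ref{thmfirst} gives
\[
F^{i\bar j}(Yu)_{i\bar j}\leq L(Yu)+C\cF\,|\md(Yu)|\leq\Lambda\cR.
\]
Next,
\[
\ddot Z=Z_{x_1x_1}+2\big(BZ_{x_1}+Z_{x_1}B^*\big)+2BZB^*,
\]
where $Z=O(1)$, $Z_{x_1}=O(\Lambda)$ and $Z_{x_1x_1}=W(\md u_{x_1x_1})+O(\Lambda)$. Since $B_{ik}=(V^k)_i$, the Cauchy--Schwarz inequality and \eqref{small} give
\begin{align*}
F^{i\bar j}\ddot Z_{i\bar j}-F^{i\bar j}W_{i\bar j}(\md u_{x_1x_1})
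&\leq C\Lambda\cF+C\Lambda\sqrt{\cF}\sum_k\|\partial V^k\|+C_A\cF\\
&\leq\Lambda\cR.
\end{align*}
Inserting these two bounds into \eqref{ddotTheta} proves \eqref{twice}.

\textbf{Step 3: the maximum principle.}
The function $Q(\partial_{x_1})$ has a critical point at $p$. Hence $\md u_{x_1x_1}=-\Lambda\,\md\Psi+O(\Lambda)$, and
\begin{equation}\label{firstorder}
\Lambda^{-1}F^{i\bar j}W_{i\bar j}(\md u_{x_1x_1})\leq-F^{i\bar j}W_{i\bar j}(\md\Psi)+C\cF.
\end{equation}
The function $Q(V)$ has a local maximum at $p$. So does $\log q-\log N+\Psi$, where $N:=g_{k\bar l}V^k\overline{V^l}$. As $q(p)=\Lambda$ and $N(p)=1$, we obtain $\Lambda^{-1}\partial q=\partial N-\partial\Psi$ and
\begin{equation}\label{secondorder}
\Lambda^{-1}F^{i\bar j}q_{i\bar j}\leq-F^{i\bar j}\Psi_{i\bar j}
+\big(F^{i\bar j}N_{i\bar j}-\|\partial N\|^2\big)+\|\partial N-\partial\Psi\|^2.
\end{equation}
Because $V$ is holomorphic,
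\begin{align*}
\partial N&=\partial V^1+O(1),\\
F^{i\bar j}N_{i\bar j}&=\sum_k\|\partial V^k\|^2+O\Big(\cF+\sqrt{\cF}\sum_k\|\partial V^k\|\Big).
\end{align*}
Thus $\|\partial V^1\|^2$ cancels in the bracket in \eqref{secondorder}, and \eqref{small} gives
\[
F^{i\bar j}N_{i\bar j}-\|\partial N\|^2\leq\sum_{k>1}\|\beta^k\|^2+\cR\leq\cR.
\]
In the last term of \eqref{secondorder}, $\partial\psi$ cancels by the choice of $B$. By \eqref{gradP} and \eqref{small},
\[
\|\partial N-\partial\Psi\|^2=\|\beta^1+O(1)-\varepsilon\,\partial P\|^2\leq\tfrac{\varepsilon}{2}S+\cR.
\]
Adding \eqref{firstorder} to \eqref{secondorder} and comparing with \eqref{twice}, we arrive at \eqref{upper}.

\textbf{Step 4: conclusion.}
By \eqref{lower} and \eqref{upper},
\[
\tfrac{\varepsilon}{2}S+\tfrac12\delta A\cF+\sqrt{2\delta A\cF}\,\|\partial\psi\|
\leq C\big(\cF+\sqrt{\cF}\,\|\partial\psi\|\big)+\frac{C_A}{\Lambda}(\cF+S),
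\]
with $C$ independent of $A$. Fix $A$ so that $\frac12\delta A\geq C+1$ and $2\delta A\geq C^2$. Then
\[
\tfrac{\varepsilon}{2}(\cF+S)\leq\frac{C_A}{\Lambda}(\cF+S).
\]
Hence $\Lambda\leq2C_A/\varepsilon$, which bounds the maximum of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The normalized solution is bounded by \eqref{basic}, and its gradient is bounded by hypothesis. Theorems \ref{thmbd} and \ref{thmint} bound its real Hessian. Adding back the fixed smooth function of Lemma \ref{lemstrict} gives the estimate for the original solution.
\end{proof}

\end{document}
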